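\documentclass{article}
\usepackage[a4paper, total={6.2in, 8.2in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Pure maps are equalizers into ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kanalas's theorem that pure maps are strict monomorphisms in categories of models of $\kappa$-sites with $\kappa$-small covers, where $\kappa$ is $\omega$ or strongly compact. We show that $i)$ such a map $M\to N$ is even a regular monomorphism, being the equalizer of two explicit maps from $N$ to an ultrapower of $N$, and $ii)$ in the resulting theorem on arbitrary accessible categories the large cardinal hypothesis can be relaxed but not removed.
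\end{abstract}

\subsubsection*{Introduction}
Ad\'amek and Rosick\'y \cite{AR} asked whether $\lambda$-pure maps in a $\lambda$-accessible category have to be regular monomorphisms. This fails in general \cite{AHT}, but it holds in the presence of pushouts \cite{AHT} or products \cite{HP}; see \cite{Pos} for other sufficient conditions.

Kanalas \cite[Theorem 22]{Kan} proved that $\lambda$-pure maps are strict monomorphisms when the category consists of the models of a $\kappa$-site with $\kappa$-small covers, where $\kappa\leq\lambda$ is $\omega$ or strongly compact. His proof enlarges the site inside its sheaf topos, establishes the $\kappa$-regularity of a category of pro-objects, runs a small object argument, and invokes an embedding theorem into products of $\kappa$-coherent functors. We reprove the theorem without any of these steps, and with ``regular'' in place of ``strict'' (Theorem~\ref{main}).

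The idea is as follows. A pure map $f:M\to N$ has a retraction on each small piece of $N$. These retractions need not be compatible, but an ultrafilter $U$ assembles them into one map $r:N\to M^U$ whose restriction to $M$ is the diagonal. We now have two maps $N\to N^U$, the diagonal and $f^Ur$. They agree on $M$. Conversely, if they agree at $b$, then the constant family $b$ is almost everywhere equal to a family of elements of $M$, so $b$ lies in $M$. Thus $f$ is their equalizer.

The construction of $r$ is a categorical version of a classical argument, known in model theory as Scott's lemma \cite[Chapter 8]{BS}. The closest earlier result we know, apart from \cite{Kan}, is Belkasmi's strong amalgamation theorem for immersions in finitary positive logic \cite[Theorem 2]{Bel}, proved by a compactness argument on diagrams. Applied to two copies of one immersion it produces an equalizer diagram, so for $\kappa=\omega$ regularity is implicit there. Our argument treats all $\kappa$ at once and needs no translation into syntax.

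Throughout, $\kappa,\lambda,\mu$ are infinite regular cardinals and $\C$ is a small category. Filters are proper, and a filter is $\kappa$-complete if it is closed under intersections of fewer than $\kappa$ sets. An uncountable $\kappa$ is strongly compact if every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter; $\omega$ has this property by the ultrafilter lemma. Our terminology for accessible categories is that of \cite{AR}.

\begin{definition}
A map $f:M\to N$ in a $\lambda$-accessible category is $\lambda$-pure if, whenever $fm=nu$ for maps $u:M'\to N'$, $m:M'\to M$, $n:N'\to N$ with $M',N'$ $\lambda$-presentable, $m$ factors through $u$.

A monomorphism $f$ is regular if it is the equalizer of some parallel pair. It is strict if each map that equalizes all the pairs equalized by $f$ factors through $f$. In particular regular implies strict.
\end{definition}

\begin{definition}
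For an ultrafilter $U$ on a set $I$, the ultrapower functor $\Set\to\Set$ is
\[
X\mapsto X^U=\colim_{S\in U}X^S,
\]
where $U$ is ordered by reverse inclusion. So an element of $X^U$ is the class $[x_i]_{i\in S}$ of a family indexed by some $S\in U$, and two families are identified if they agree on a member of $U$. For $M:\C\to\Set$ we put $M^U=(-)^U\circ M$, and similarly for natural transformations. The diagonal $d_M:M\to M^U$ sends an element to the class of the constant family. It is pointwise injective and natural in $M$.
\end{definition}

The proof rests on the following observation.

\begin{proposition}
\label{equalizer}
Let $f:M\to N$ and $r:N\to M^U$ be maps in $\Set^{\C}$ with $rf=d_M$. Then $f$ is the equalizer of $d_N$ and $f^Ur$.
\[
\begin{tikzcd}[sep=large]
M \arrow[r,"f"] \arrow[d,"d_M"'] & N \arrow[d,"d_N"] \arrow[dl,"r"'] \\
M^U \arrow[r,"f^U"'] & N^U
\end{tikzcd}
\]
\end{proposition}

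\begin{proof}
We check this at each object $c$ of $\C$. As $rf=d_M$ is injective, so is $f$, and $f^Urf=f^Ud_M=d_Nf$. Suppose that $b\in Nc$ satisfies $d_N(b)=f^Ur(b)$, and write $r(b)=[a_i]$. Then $b=f(a_i)$ for all $i$ in some member of $U$. That set is nonempty, so $b$ is in the image of $f$.
\end{proof}

To construct $r$ we cut $f$ into small pieces. This step is standard (cf.\ the proof of \cite[Theorem 2.43]{AR}), and we include the argument. The colimit cocone and the transition maps of a directed diagram $(M_i)$ are written $m_i$ and $m_{ij}$, and likewise for $(N_i)$.

\begin{proposition}
\label{pieces}
Let $f:M\to N$ be a map in a $\lambda$-accessible category. Then $M=\colim M_i$ and $N=\colim N_i$ for diagrams of $\lambda$-presentable objects over the same $\lambda$-directed poset $I$, with maps $f_i:M_i\to N_i$ such that $n_if_i=fm_i$ and $n_{ij}f_i=f_jm_{ij}$ for $i\leq j$.
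\end{proposition}

\begin{proof}
Write $M=\colim_{p\in P}M_p$ and $N=\colim_{q\in Q}N_q$ as $\lambda$-directed colimits of $\lambda$-presentable objects. Let $I$ be the set of triples $(p,q,u:M_p\to N_q)$ with $n_qu=fm_p$. Put $(p,q,u)\leq(p',q',u')$ if $p\leq p'$, $q\leq q'$ and $n_{qq'}u=u'm_{pp'}$.

Given fewer than $\lambda$ triples $(p_k,q_k,u_k)$, choose $p$ above all $p_k$ and factor $fm_p$ as $n_qu$ with $q$ above all $q_k$. For each $k$ the maps $n_{q_kq}u_k,\ um_{p_kp}:M_{p_k}\to N_q$ become equal in $N$, hence at some stage of the diagram. As $Q$ is $\lambda$-directed, we can increase $q$ so that all these pairs are equal. Then $(p,q,u)$ is an upper bound of the given triples. Both $p$ and $q$ could be taken as large as we like. So $I$ is $\lambda$-directed and the projections $I\to P$, $I\to Q$ are cofinal. Reindex the two diagrams along them and put $f_{(p,q,u)}=u$.
\end{proof}

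\begin{theorem}
\label{general}
Let $\A$ be a $\lambda$-accessible category which is a full subcategory of $\Set^{\C}$, closed under ultrapowers by $\kappa$-complete ultrafilters. Assume that every $\lambda$-complete filter extends to a $\kappa$-complete ultrafilter. Then every $\lambda$-pure map of $\A$ is a regular monomorphism in $\A$.
\end{theorem}

\begin{proof}
Let $f:M\to N$ be $\lambda$-pure, and present it in $\A$ as in Proposition~\ref{pieces}. By purity there are maps $r_i:N_i\to M$ with $r_if_i=m_i$. Since $I$ is $\lambda$-directed, the sets $\{j : j\geq i\}$ generate a $\lambda$-complete filter on $I$. Extend it to a $\kappa$-complete ultrafilter $U$, and define natural transformations
\[
\rho_i:N_i\to M^U,\qquad \rho_i(b)=[\,r_jn_{ij}(b)\,]_{j\geq i}.
\]
For $i\leq k$ we have $\rho_kn_{ik}=\rho_i$, because the representing families agree at all $j\geq k$. As $M^U\in\A$, this cocone induces a map $r:N\to M^U$ with $rn_i=\rho_i$. For $j\geq i$,
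\[
r_jn_{ij}f_i=r_jf_jm_{ij}=m_jm_{ij}=m_i.
\]
Therefore $rfm_i=\rho_if_i=d_Mm_i$ for all $i$, that is, $rf=d_M$. By Proposition~\ref{equalizer}, $f$ is the equalizer of $d_N,f^Ur:N\to N^U$ in $\Set^{\C}$. Since $N^U\in\A$, it is also their equalizer in $\A$.
\end{proof}

It remains to see that models of a site are closed under ultrapowers, which is an easy case of \L o\'s's theorem.

\begin{definition}
A $\kappa$-site $(\C,E)$ consists of a small category $\C$ with $\kappa$-small limits and a set $E$ of families $(c_k\to c)_k$ of arrows. $Mod_\kappa(\C,E)$ is the full subcategory of $\Set^{\C}$ on the functors that preserve $\kappa$-small limits and make each family in $E$ jointly surjective.
\end{definition}

\begin{theorem}
\label{main}
Let $\kappa$ be $\omega$ or strongly compact, and let $(\C,E)$ be a $\kappa$-site in which each family of $E$ has fewer than $\kappa$ members. If $Mod_\kappa(\C,E)$ is $\lambda$-accessible for a regular $\lambda\geq\kappa$, then its $\lambda$-pure maps are regular, hence strict, monomorphisms.
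\end{theorem}

\begin{proof}
A $\lambda$-complete filter is $\kappa$-complete, so it extends to a $\kappa$-complete ultrafilter. By Theorem~\ref{general} it is enough to show that for every $\kappa$-complete ultrafilter $U$ the functor $(-)^U:\Set\to\Set$ preserves $\kappa$-small limits and jointly surjective families of size $<\kappa$.

It preserves $\kappa$-small limits because it is a $\kappa$-directed colimit of the limit-preserving functors $(-)^S$. Let $(X_k\to X)_k$ be jointly surjective and of size $<\kappa$, and take $[x_i]_{i\in S}\in X^U$. The sets $S_k=\{i\in S : x_i \text{ has a preimage in } X_k\}$ cover $S$, so one of them belongs to $U$. Choosing preimages of the $x_i$ for $i\in S_k$ gives a preimage of $[x_i]$ in $X_k^U$.
\end{proof}

This completes the proof of the main theorem. The two consequences drawn in \cite[Corollary 23, Theorem 24]{Kan} improve in the same way.

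\begin{corollary}
If $\C$ is a coherent category and the category $\mathbf{Coh}(\C,\Set)$ of coherent functors is $\lambda$-accessible, then its $\lambda$-pure maps are regular monomorphisms.
\end{corollary}

\begin{proof}
Take $\kappa=\omega$, and let $E$ consist of the finite families whose images have as union the whole codomain.
\end{proof}

For the second consequence we use the hypothesis
\[
\text{for each $\kappa$ there is a $\mu$ such that every $\mu$-complete filter extends to a $\kappa$-complete ultrafilter.}
\tag{$*$}
\]
It clearly holds if there is a proper class of strongly compact cardinals. It amounts to the existence of a proper class of \emph{almost} strongly compact cardinals, an axiom already used for accessible categories in \cite{BTR} and \cite{BU}.

\begin{theorem}
\label{arbitrary}
Assume $(*)$. For every $\lambda$-accessible category $\A$ there is a regular $\mu\vartriangleright\lambda$ such that the $\mu$-pure maps of $\A$ are regular monomorphisms.
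\end{theorem}

\begin{proof}
Let $\mathcal{P}\subseteq\A$ be a small full subcategory representing the $\lambda$-presentable objects. By \cite[Proposition 2.8]{AR}, the restricted Yoneda functor $\A\to\Set^{\mathcal{P}^{op}}$ is fully faithful and preserves $\lambda$-filtered colimits, and each $\mathcal{P}\downarrow M$ is $\lambda$-filtered. A presheaf is a colimit of representables indexed by its category of elements. So we may identify $\A$ with the category of presheaves whose category of elements is $\lambda$-filtered.

Fix $\kappa>(|\mathcal{P}|+2)^\lambda$, where $|\mathcal{P}|$ is the number of arrows. We claim that $M^U\in\A$ for $M\in\A$ and $U$ a $\kappa$-complete ultrafilter. A $\lambda$-small diagram of elements of $M^U$ consists of a $\lambda$-small diagram $(c_k)_k$ in $\mathcal{P}$ and elements $[a_{k,i}]_i\in M^Uc_k$ satisfying fewer than $\lambda$ equations. For all $i$ in some member of $U$, the $a_{k,i}$ are all defined and satisfy these equations. For each such $i$ they form a diagram of elements of $M$, so there are a cocone $(t_k:c_k\to c)_k$ in $\mathcal{P}$ and $b_i\in Mc$ with $M(t_k)(b_i)=a_{k,i}$ for all $k$. The diagram $(c_k)_k$ has fewer than $\kappa$ cocones in $\mathcal{P}$, so a single one serves for all $i$ in a member of $U$. Together with $[b_i]$ it is a cocone on the given diagram. This proves the claim.

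There are arbitrarily large regular $\mu\vartriangleright\lambda$, and $\A$ is $\mu$-accessible for each of them \cite[Theorem 2.11, Examples 2.13]{AR}. Choose one so large that every $\mu$-complete filter extends to a $\kappa$-complete ultrafilter, and apply Theorem~\ref{general} with $\mu$ in place of $\lambda$.
\end{proof}

Kanalas asks whether large cardinals are necessary here \cite[Question 26]{Kan}. We close by showing that $(*)$ is exactly what is needed. Nothing above depends on this. For results in the same spirit, see \cite[A.19]{AR} on co-wellpoweredness and \cite[Corollary 4.14]{BU} on powerful images.

\begin{theorem}
\label{converse}
Suppose that for every accessible category $\A$ there is a $\mu$ such that $\A$ is $\mu$-accessible and its $\mu$-pure maps are strict monomorphisms. Then $(*)$ holds.
\end{theorem}

\begin{proof}
Fix $\kappa$. Let $\A$ be the category of pairs $(X,B)$, where $B$ is a field of subsets of $X$ closed under intersections of size $<\kappa$. A map $(p,h):(X,B)\to(X',B')$ consists of a function $p:X\to X'$ and a Boolean homomorphism $h:B\to B'$ preserving these intersections, such that $x\in b\Leftrightarrow p(x)\in h(b)$.

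The models and homomorphisms of a set of infinitary sentences $\forall\vec{x}\,(\varphi\to\psi)$, with $\varphi,\psi$ positive existential, form an accessible category \cite[Theorem 5.35]{AR}. Up to equivalence $\A$ is of this form. Use two sorts, operations for complement and intersections, and relations $\in$ and $\notin$. The axioms say that the two relations are complementary, that the operations are computed pointwise, and that any $b,b'$ are equal or are separated by a point.

Take $\mu$ as in the hypothesis, and a cardinal $\nu\geq\kappa$ bounding $|X|$ and $|B|$ for all $\mu$-presentable $(X,B)$. We show that each $\nu^+$-complete filter $F$ on a set $I$ extends to a $\kappa$-complete ultrafilter. We may assume that $F$ is not an ultrafilter and that $\bigcap F=\emptyset$. Call a set \emph{null} if its complement is in $F$. Then singletons are null, and so are unions of at most $\nu$ null sets. Let $B_F$ consist of the null sets and their complements. The inclusion
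\[
f:(I,B_F)\to(I,2^I)
\]
is a map of $\A$ and is not invertible.

We claim that $f$ is $\mu$-pure. Consider a square $fm=(p,h)u$, where $(p,h):(X,B)\to(I,2^I)$ has $\mu$-presentable domain. The union $Z$ of $p(X)$ and all null sets in $h(B)$ is null. Pick $i_0\in I\setminus Z$, and let $t:I\to I$ fix $Z$ pointwise and send everything else to $i_0$. For $b\in B$ put $h'(b)=t^{-1}(h(b))$. This set is contained in $Z$ or contains $I\setminus Z$, so it lies in $B_F$. As $tp=p$, we get a map $(p,h'):(X,B)\to(I,B_F)$. If $h(b)$ is null then $h'(b)=h(b)$, and by taking complements the same holds whenever $h(b)\in B_F$. Hence $(p,h')u=m$, proving the claim.

So $f$ is a non-invertible strict monomorphism, and therefore not an epimorphism. Take two different maps $(p_1,h_1),(p_2,h_2)$ out of $(I,2^I)$ which $f$ equalizes. Then $p_1=p_2$, and $h_1,h_2$ agree on null sets. After swapping the maps if necessary, there are $b\subseteq I$ and a point $y\in h_1(b)\setminus h_2(b)$. Now $U=\{s\subseteq I : y\in h_1(s)\}$ is a $\kappa$-complete ultrafilter. If it contained a null set $z$, we would have
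\[
y\in h_1(b\cap z)=h_2(b\cap z)\subseteq h_2(b),
\]
a contradiction. Thus $F\subseteq U$.
\end{proof}

\begin{remark}
Apply $(*)$ with $\kappa=\omega_1$ to the filter of subsets of $\mu$ whose complement has size $<\mu$. The result is a nonprincipal countably complete ultrafilter, so a measurable cardinal exists. Hence, if ZFC is consistent, it does not prove the conclusion of Theorem~\ref{arbitrary}, even with ``strict'' in place of ``regular''.
\end{remark}

\end{document}
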